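# The Brauer loop scheme is reduced

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brauer loop scheme of Knutson and Zinn-Justin is a reducible degeneration of $\{M^2=0\}$. Its components are indexed by chord diagrams, their degrees give the ground state of the Brauer loop model, and one of them is a degeneration of the commuting variety.

We prove that this scheme is reduced and Cohen–Macaulay. More generally, the rank conditions of any chord diagram cut out of it a reduced Cohen–Macaulay union of components. It follows that the Brauer loop scheme is exactly the reduced normal cone to the orbital scheme of $\{M^2=0\}$.

The proof embeds the scheme in a complete intersection, which we filter using an action of the affine braid group. Rotational symmetry then forces any missing equation to be an invariant, and classical invariant theory rules these out.

**Contents.** 1. Introduction. 2. A complete intersection containing $E$. 3. Interlude: the exotic t-structure. 4. A vanishing theorem. 5. Lower sets are Cohen–Macaulay. 6. The equations.

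## 1. Introduction

### 1.1. The Brauer loop scheme

We work over $\mathbb C$, with $N=2n$. Let $M=(M_{ij})_{i,j\in\mathbb Z}$ be a generic strictly upper triangular matrix with $M_{i+N,j+N}=M_{ij}$. Put
$$\mathcal R=\mathbb C[M_{ij}:0<j-i<N],\qquad J=\big((M^2)_{ij}:j-i<N\big),\qquad \lambda_i=(M^2)_{i,i+N}\in\mathcal R .$$
The **Brauer loop scheme** is $E=\operatorname{Spec}\mathcal R/J$. It is preserved by the **rotation** $M_{ij}\mapsto M_{i+1,j+1}$.

A **link pattern** is a fixed-point-free involution of $\mathbb Z/N$, and its 2-cycles are its **chords**. For an interval $[i,j]$ with $j<i+N$, let $M_{[i,j]}$ be the principal submatrix, and let $r_{ij}(\pi)$ count the chords of $\pi$ with both ends in the interval.

**Theorem 1** [KZJ07]. *For a link pattern $\pi$, let $E_\pi\subseteq E$ be the closure of the locus where $\lambda_i=\lambda_j$ exactly when $j\in\{i,\pi(i)\}$. The $E_\pi$ are the top-dimensional components of $E$. They have dimension $2n^2$, and $E$ is generically reduced along them. On $E_\pi$,*
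$$\operatorname{rank}M_{[i,j]}\le r_{ij}(\pi)\quad\text{for all }[i,j].\tag{1.1}$$

### 1.2. Equations and normal cones

Rothbach [Ro10] showed that $E$ has no other components. Whether it is reduced is left open in [KZJ14]. Knutson and Zinn-Justin also conjectured that $J$, the conditions (1.1) and the equalities $\lambda_i=\lambda_{\pi(i)}$ together define $E_\pi$. In [KZJ14] they relate $E$ to the normal cone $C$ of the orbital scheme inside $\{M^2=0\}$. They show that $C$ satisfies the equations of $E$, except that it has nilpotent diagonal entries, and that it contains every $E_\pi$.

Two neighboring cases are understood. The $n!$ components matching $[1,n]$ with $[n+1,N]$ form Knutson's upper-upper scheme, which is a reduced complete intersection [Kn05]. The commuting scheme was recently shown to be normal and Cohen–Macaulay by Sempliner and Yang [SY26]. We use neither result. The scheme $E$ itself has twice as many equations as its codimension.

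### 1.3. Summary of main results

Let $J_\pi$ be generated by $J$ and the minors expressing (1.1). Write $\rho\le\pi$ if $r_{ij}(\rho)\le r_{ij}(\pi)$ for all intervals.

**Theorem 2.**

1. *The Brauer loop scheme is reduced and Cohen–Macaulay.*
2. *For each link pattern $\pi$, the ideal $J_\pi$ is radical and defines the Cohen–Macaulay scheme $\bigcup_{\rho\le\pi}E_\rho$.*

**Corollary.** *As schemes, $E=C_{\rm red}=C\cap\{\text{diagonal}=0\}$. The prime ideal of $E_\pi$ is $J_\pi:\prod(\lambda_i-\lambda_j)$, where the product runs over the pairs $i<j$ in $[1,N]$ that are not chords of $\pi$.*

*Proof.* Both $C_{\rm red}$ and $C\cap\{\text{diagonal}=0\}$ are closed subschemes of $E$ containing all the $E_\pi$, and $E$ is their reduced union. The product vanishes on every component except $E_\pi$. ∎

*Example.* For $N=4$, the eight quadrics define a reduced Cohen–Macaulay scheme of codimension $4$ and degree $3+3+1$. Its $h$-vector is $(1,4,2)$.

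Thus the conjectured equations other than $\lambda_i=\lambda_{\pi(i)}$ always generate a radical ideal. Adding those equalities need not give $E_\pi$, as we show in §6.4. We do not determine the nilpotent structure of $C$, and we do not treat odd $N$.

In §2 we replace $UL+LU$ by $UL+qLU$ and drop the triangularity of $U$, which gives a complete intersection. In §§3–5 we show that its "lower" unions of components are Cohen–Macaulay and have reduced intersections. The outside inputs are theorems of Bezrukavnikov–Riche [BR12] and Bezrukavnikov–Mirković [BM13]. In §6 we deduce the equations.

| Scheme | Components | Structure |
|---|---|---|
| $E$ | $E_\pi$, link patterns | rotation |
| $\hat E$ | $\hat E_\alpha$, oriented link patterns | complete intersection |
| $Z$ (Steinberg) | $Z_w$, permutations | kernels of the braid action |

## 2. A complete intersection containing $E$

### 2.1. The scheme $\hat E$

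Let $V=\mathbb C^N$, $G=GL(V)$ and $\mathfrak g=\operatorname{End}V$. Let $B$, $\mathfrak b$, $\mathfrak n$ denote the invertible, arbitrary and strictly upper triangular matrices. With $U=(M_{ij})$ and $L=(M_{i,j+N})$ for $1\le i,j\le N$,
$$E\times\mathfrak b=\{(U,L)\in\mathfrak n\times\mathfrak g:\ U^2=0,\ UL+LU\in\mathfrak b\}.$$
The factor $\mathfrak b$ is the upper triangle of $L$, which does not enter the equations.

Let $D$ be the variety $\{U\in\mathfrak g:U^2=0\}$, of dimension $2n^2$. It is normal [KP79] and has the symplectic resolution $T^*Gr(n,V)$. So it is Gorenstein, with rational singularities and trivial canonical bundle. Define
$$\mathcal Y=D\times\mathfrak g\times\mathbb C^\times\ni(U,L,q),\qquad A=UL+qLU,\qquad \hat E=\{A\in\mathfrak b\}\subseteq\mathcal Y .$$
Then $\tilde{\mathcal Y}=G\times^B\hat E$ parametrizes points of $\mathcal Y$ together with an $A$-stable flag $F_\bullet$. We identify $B$-stable subschemes of $\hat E$ with $G$-stable subschemes of $\tilde{\mathcal Y}$.

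Choose an $n$-plane $W$ with $\operatorname{im}U\subseteq W\subseteq\ker U$. Then $U$ and $L$ induce maps $X:V/W\to W$ and $Y:W\to V/W$, and $A$ acts by $XY$ on $W$ and by $qYX$ on $V/W$. So its eigenvalues are $y_1,\dots,y_n,qy_1,\dots,qy_n$, where $\det(u-UL)=u^n\prod(u-y_a)$.

**Lemma 1.** *The fibers of $(\{y_a\},q)$ on $\hat E$ have dimension at most $N^2$. The scheme $\hat E$ is a reduced complete intersection in $\mathcal Y$, of dimension $N^2+n+1$.*

*Proof.* There are finitely many $B$-orbits on $D$ [KZJ14, §2.1], so each is stable under scaling. Given $U$ and $q$, pick $g\in B$ with $gU=-qUg$. The map $L\mapsto A\bmod\mathfrak n$ is the transpose of the map $b\mapsto bU+qUb$ on $\mathfrak b$. The latter sends $bg$ to $-q[b,U]g$, so it has rank $\dim B\cdot U$.

Hence fixing $q$ and the diagonal of $A$ leaves dimension at most $N^2$ over each orbit. This gives $\dim\hat E\le N^2+n+1=\dim\mathcal Y-\binom N2$, so $\hat E$ is a complete intersection. On each component $A$ generically has distinct eigenvalues. There $\tilde{\mathcal Y}\to\mathcal Y$ is étale, so $\hat E$ is reduced. ∎

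### 2.2. Oriented link patterns

Suppose that $A$ has distinct eigenvalues. Since $UA=qAU$, the map $U$ sends the $qy_a$-eigenline onto the $y_a$-eigenline. The flag orders the eigenlines, so we obtain an **oriented link pattern** $\alpha$. Each chord has a **head**, at the position of $y_a$, and a **tail**, at the position of $qy_a$.

The pattern $\alpha_0$ with heads $j$ and tails $n+j$ occurs exactly on the open part of
$$\mathbb E=\{(F,U,L,q):\ UF_j\subseteq F_{j-n},\ LF_j\subseteq F_{j+n}\text{ for all }j\}$$
where the eigenvalues are distinct. This $\mathbb E$ is a vector bundle over $G/B\times\mathbb C^\times$. The sum of the weights of its fiber is that of $\mathfrak b$, so its canonical bundle is trivial. Permuting eigenlines shows that the components of $\hat E$ are indexed by the oriented patterns. Call them $\hat E_\alpha$.

Each pattern is $w\alpha_0$ for a unique $w$ increasing on $[n+1,N]$. Write $w=xv$, with $v\in S_n$ permuting $[1,n]$ and $x$ minimal in its coset modulo $S_n\times S_n$. We partially order patterns by two **moves**, each of which goes down:

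1. exchange a tail with a head to its right;
2. exchange two heads whose order is opposite to that of their tails.

The first decreases $\ell(x)$. The second fixes $x$ and decreases $\ell(v)$. A **lower set** $\Sigma$ is a set closed under the moves. Let $\hat E_\Sigma$ be the reduced union of its components, with ideal $I_\Sigma$.

Let $\Sigma_k$ consist of the patterns having no chord with tail $\le k<$ head. It is a lower set, and $U$ preserves $F_k$ on $\hat E_{\Sigma_k}$. Let $\Sigma_{k,r}\subseteq\Sigma_k$ be the lower set of patterns with at most $r$ tails in $[1,k]$.

We identify ordinary link patterns with the elements of $\bigcap_k\Sigma_k$, where each head precedes its tail. On these, a move makes two noncrossing chords cross. This operation commutes with rotation and increases no $r_{ij}$.

### 2.3. Codimension one

**Lemma 2.** *For lower sets $\Sigma,\Sigma'$, the equality $I_{\Sigma\cap\Sigma'}=I_\Sigma+I_{\Sigma'}$ holds at all points of $\hat E$ of codimension at most one.*

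*Proof.* Where $A$ has distinct eigenvalues there is only one component. By Lemma 1, any other such point lies over the generic point of one of the hypersurfaces
$$y_a=y_b,\qquad y_a=qy_b,\qquad y_a=0,\qquad q=1 .$$
In the first three cases the diagonal of $A$ is compatible with only two patterns, and they differ by a move. The lower subsets of this pair are nested, so the claim is clear.

Let $q=1$, with the $y_a$ distinct and nonzero. Near such a point $U$ has rank $n$, and $L\mapsto A$ is a surjection of vector bundles onto $\{A:UA=qAU\}$. Split $V$ étale-locally according to the clusters $\{y_a,qy_a\}$. In each summand we can take
$$U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad A=\begin{pmatrix}y&z\\0&qy\end{pmatrix},\qquad F_1=\mathbb C\,(1,u).$$
So $\tilde{\mathcal Y}$ is smooth-locally a fiber product, over the $q$-line, of $n$ copies of
$$u\,\big(zu-(q-1)y\big)=0 .$$
Both components of this hypersurface are flat over the $q$-line, and on $u=0$ the head precedes the tail. Its coordinate ring is the direct sum of the functions of $y,z,q$ and the ideal $(u)$.

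The ring of the product is therefore $\bigoplus_SR_S$, where $S\subseteq[1,n]$ records the factors in which we take $(u)$. The components are also indexed by subsets, recording the reversed chords. The summand $R_S$ restricts injectively to component $S$, and vanishes on component $S'$ unless $S\subseteq S'$. A lower set gives a family closed under taking subsets, so its ideal is the sum of the $R_S$ with $S$ outside the family. The claim follows. ∎

## 3. Interlude: the exotic t-structure

In this section $V$ has any dimension $m$. All functors are derived. We write $\mathcal F\le c$ if $\mathcal F$ has no cohomology above degree $c$.

### 3.1. Recall: the affine braid group action

For a standard parabolic $P$ with Weyl group $S_P$, let $\tilde{\mathfrak g}_P$ be the space of partial flags of type $P$ together with a matrix $A$ preserving the flag. It has trivial canonical bundle. Put $\tilde{\mathfrak g}=\tilde{\mathfrak g}_B$, let $p_P:\tilde{\mathfrak g}\to\tilde{\mathfrak g}_P$ be the projection, and set $\Theta_P=p_P^*p_{P*}$. The sheaf $p_{P*}\mathcal O$ is free of rank $|S_P|$. We write $\Theta_i$ when $P$ is minimal. The symbol $\mathcal L_i$ denotes both $F_i/F_{i-1}$ and the functor of tensoring with it.

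The scheme $Z=\tilde{\mathfrak g}\times_{\mathfrak g}\tilde{\mathfrak g}$ is a reduced complete intersection. Its component $Z_w$ is the closure of the correspondence moving the $j$th eigenline to position $w(j)$.

**Theorem 3** [BR12]. *The functors $T_w$ with kernels $\mathcal O_{Z_w}$ are equivalences, and $T_uT_w=T_{uw}$ when the lengths add. For $T_i=T_{s_i}$ we have*
$$T_i\mathcal L_iT_i=\mathcal L_{i+1},\qquad T_i\mathcal L_j=\mathcal L_jT_i\quad(j\ne i,i+1),$$
*and triangles ${\rm id}\to\Theta_i\to T_i$ and $T_i^{-1}\to\Theta_i\to{\rm id}$. The action is compatible with base change over $\mathfrak g$.*

We have $T_i\mathcal O=\mathcal O$, and Grothendieck duality exchanges $T_i$ with $T_i^{-1}$. The kernels of $T_i$ and $\mathcal L_i$ are symmetric. So if $b^t$ is the reverse of a word $b$, then $R\Gamma(b\mathcal F\otimes\mathcal F')=R\Gamma(\mathcal F\otimes b^t\mathcal F')$.

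Put $\tau=\mathcal L_1T_1\cdots T_{m-1}$. The relations give
$$\tau^k=\det F_k\otimes T_{x_k},\qquad T_{w_0}^{-1}\tau^tT_{w_0}=\tau,\tag{3.1}$$
where $x_k$ moves the last $k$ strands to the front. In particular $\tau^m\cong{\rm id}$. Let $\mathbb B^+$ be the monoid generated by the $T_i$ and $\tau^{\pm1}$. It contains each $(\det F_k)^{-1}$.

**Theorem 4** [BM13, Theorem 1.5.1 and §1.8]. *There is a $\mathbb C^\times$-equivariant tilting generator $\mathcal E$ on $\tilde{\mathfrak g}$ whose t-structure is described as follows. An object $\mathcal F$ lies in nonpositive degrees iff $R\Gamma(b\mathcal F)$ does for all $b\in\mathbb B^+$. It lies in nonnegative degrees iff $R\Gamma(b^{-1}\mathcal F)$ does for all $b\in\mathbb B^+$.*

Let $\mathcal P_m$ be the nonpositive part of this **exotic** t-structure. It contains $\mathcal O$ and is stable under $\mathbb B^+$. Its heart is the noetherian category of finitely generated $\operatorname{End}\mathcal E$-modules.

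**Lemma 3.**

1. *If $\mathcal F\in\mathcal P_m$, then $p_{P*}\mathcal F\le0$ for every $P$.*
2. *Let $\Lambda$ be an exact functor of bounded amplitude with $\Lambda(b\mathcal O)\le0$ for all $b\in\mathbb B^+$. Then $\Lambda(\mathcal P_m)\le0$.*

*Proof.* The first statement follows from Serre vanishing, because $\mathbb B^+$ contains the ample line bundles of $G/P$.

For the second, let $c$ be the largest degree in which $\Lambda$ is nonzero on the heart. Every nonzero object of the heart receives a nonzero map from some $b\mathcal O$. So every object of the heart is an iterated extension of objects $\mathcal M$ that lie in triangles $\mathcal K\to b\mathcal O\to\mathcal M$ with $\mathcal K\in\mathcal P_m$. Hence $c\le\max(0,c-1)$. ∎

*Remark.* Including $\tau^{\pm1}$ in $\mathbb B^+$, alongside the affine simple generators, does not change the t-structure. By the argument for Lemma 3(2), this amounts to $R\Gamma(b\mathcal O)\le0$ for all $b\in\mathbb B^+$. The triangles reduce that to reduced words. Since $T_i\mathcal O=\mathcal O$, it then reduces to the vanishing of higher cohomology of dominant line bundles on $\tilde{\mathfrak g}$.

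### 3.2. A twisted diagonal

Let $V'=V\oplus V$ and $W'=V\oplus0$. The locus $\{F_m=W'\}$ in $\tilde{\mathfrak g}(V')$ is an affine bundle over $\tilde{\mathfrak g}\times\tilde{\mathfrak g}$. Let $\iota$ be pullback along this bundle followed by direct image to $\tilde{\mathfrak g}(V')$. It commutes with the braid actions on the first $m$ strands and on the last $m$ strands. Let $\Gamma_q\subset\tilde{\mathfrak g}\times\tilde{\mathfrak g}$ be the graph of $(F,A)\mapsto(F,qA)$.

**Proposition 1.** *For all $k$ and $q\ne0$, we have $\iota(\tau^kT_{w_0}^{-1}\mathcal O_{\Gamma_q})\in\mathcal P_{2m}$, where the braid acts on the first factor.*

*Proof.* First, $\iota(\mathcal O)\in\mathcal P_{2m}$. Indeed $R\Gamma(b\,\iota\mathcal O)$ is the derived fiber at $W'$ of the direct image of $b^t\mathcal O$ on $Gr(m,V')$. That direct image is $\le0$ by Serre vanishing, since $R\Gamma(\mathcal O(j)\otimes b^t\mathcal O)=R\Gamma(b\,\mathcal O(j))\le0$ for $j\ge0$.

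Let $\tau_1,\tau_2$ be the elements $\tau$ of the two groups of $m$ strands, and let $\tau'$ be that of all $2m$ strands. Then
$$\tau_1^{-1}=T_m\cdots T_{2m-1}\tau'^{-1},\qquad \tau_2=T_m\cdots T_1\tau' .$$
Both preserve $\mathcal P_{2m}$. As $\tau^m\cong{\rm id}$ on each factor, we get $\iota(b_1\mathcal O\boxtimes b_2\mathcal O)\in\mathcal P_{2m}$ for all $b_1,b_2\in\mathbb B^+$. Apply Lemma 3(2) to $R\Gamma\circ b\circ\iota$ in each variable. This gives $\iota(\mathcal P_m\boxtimes\mathcal P_m)\subseteq\mathcal P_{2m}$.

Since $\mathcal E$ is $\mathbb C^\times$-equivariant, $R\!\operatorname{Hom}(\mathcal E^\vee\boxtimes\mathcal E,\mathcal O_{\Gamma_q})\cong\operatorname{End}\mathcal E$ lies in degree zero. So $\mathcal O_{\Gamma_q}$ has a left resolution by sums of copies of the tilting generator $\mathcal E^\vee\boxtimes\mathcal E$. Finally $T_{w_0}^{-1}\mathcal E^\vee\in\mathcal P_m$, because
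$$R\Gamma(bT_{w_0}^{-1}\mathcal E^\vee)=R\!\operatorname{Hom}(\mathcal E,\ T_{w_0}^{-1}b^tT_{w_0}\mathcal O)\le0$$
by (3.1). ∎

Propp [Pr26] has used the same tilting bundle to bound the cohomology of twisted traces.

## 4. A vanishing theorem

We return to $m=N$. The schemes $\tilde{\mathcal Y}_P=\tilde{\mathfrak g}_P\times_{\mathfrak g}\mathcal Y$ are images of $\tilde{\mathcal Y}$. So, as in Lemma 1, they are reduced complete intersections. They are Tor-independent base changes with trivial canonical bundles, and the functors of §3.1 act on them. For $\alpha=w\alpha_0$, with $w$ as in §2.2, put
$$\nabla_\alpha=T_w\mathcal O_{\mathbb E},\qquad \Delta_\alpha=T_{w^{-1}}^{-1}\mathcal O_{\mathbb E}.$$
These are Grothendieck dual, and generically each is the structure sheaf of the component $\alpha$.

**Theorem 5.** *For every $P$, both $p_{P*}\nabla_\alpha$ and $p_{P*}\Delta_\alpha$ are maximal Cohen–Macaulay sheaves on $\tilde{\mathcal Y}_P$.*

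We will obtain $\mathcal O_{\mathbb E}$ from the twisted diagonal by fusing strands.

### 4.1. Fusing strands

We now allow partial flags in which some subquotients, called **thick strands**, carry the requirement that $A$ vanish on them. To **fuse** $d$ consecutive strands of a flag, we do three things:

- restrict to the locus where $A$ vanishes on their span;
- tensor with $\bigotimes_{j=1}^d\mathcal L_{(j)}^{\,n+1-j}$, where $\mathcal L_{(j)}$ is the $j$th of these strands;
- push forward along the variety of flags in their span.

Call this functor $\Phi$. It commutes with operations on the other strands, and it raises degrees by at most $\binom d2$. The line bundle has degree $-1$ on each simple $\mathbb P^1$ in the fibers. So for $T_i$ internal to the fused strands,
$$\Phi\Theta_i=0,\qquad\Phi T_i^{-1}=\Phi[-1].\tag{4.1}$$

**Lemma 4.** *Number $n+1$ consecutive strands $0,\dots,n$, and let $\mathbb V$ be their span. Let $\Phi^-$ fuse the first $n$ and $\Phi^+$ the last $n$. Let $T_{(k)}$ exchange strands $k-1$ and $k$. Then*
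$$\Phi^+T_{(1)}^{-1}\cdots T_{(n)}^{-1}={\rm Flop}\circ\Phi^- .$$
*Here ${\rm Flop}$ is pull-push along the correspondence of hyperplanes $H\subset\mathbb V$ and lines $\ell\subset\mathbb V$ with $AH=0$ and $A\mathbb V\subseteq\ell$.*

*Proof.* The other strands are only parameters. Write the flag as $G_0\subset\dots\subset G_n=\mathbb V$, with $G_{-1}=0$, and put
$$C_k=\{(\ell,G_\bullet,A):\ A\mathbb V\subseteq\ell\subseteq G_k,\ AG_{k-1}=0\}.$$
We claim that the kernel of $\Phi^+T_{(1)}^{-1}\cdots T_{(k)}^{-1}$ is the line bundle
$$\ell^{\,k-n}\otimes\bigotimes_{j\le k}\mathcal L_{(j)}^{\,n-j}\otimes\bigotimes_{j>k}\mathcal L_{(j)}^{\,n+1-j}\quad\text{on }C_k .$$
For $k=0$ this is the definition of $\Phi^+$, and for $k=n$ it is the lemma.

At stage $k-1$ the exponents of $\mathcal L_{(k-1)}$ and $\mathcal L_{(k)}$ agree, so the line bundle commutes with $T_{(k)}$. Forgetting $G_{k-1}$ maps $C_{k-1}$ birationally onto the smooth variety $\{A\mathbb V\subseteq\ell\subseteq G_k,\ AG_{k-2}=0\}$. The preimage of that variety is the divisor $C_{k-1}\cup C_k$ in a $\mathbb P^1$-bundle over it. Thus $\Theta_{(k)}\mathcal O_{C_{k-1}}=\mathcal O_{C_{k-1}\cup C_k}$, and
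$$T_{(k)}^{-1}\mathcal O_{C_{k-1}}=\mathcal O_{C_k}(-C_{k-1})=\mathcal O_{C_k}\otimes\ell\otimes\mathcal L_{(k)}^{-1}.$$
This proves the claim at stage $k$. ∎

### 4.2. Proof of Theorem 5

A bounded coherent complex on a Gorenstein scheme is a maximal Cohen–Macaulay sheaf if it and its dual are both $\le0$. So we need only prove this bound. By Nakayama's lemma we may fix $q$.

Divide the $4n$ strands of $V'=V\oplus V$ into four bunches of $n$. Let $\sigma_i$ be the positive braid exchanging bunches $i$ and $i+1$. Let $h_i$ be the positive lift of the longest permutation of bunch $i$. Both $\nabla_\alpha$ and $\Delta_\alpha$ have the form $\beta\sigma_1^{-1}h_1^{-1}\mathcal O_{\mathbb E}$, with $\beta$ a positive braid on the first $N$ strands. This is because $\sigma_1h_1$ crosses every pair of strands that $w$ crosses. It suffices to show that
$$p_{P*}\,\beta\sigma_1^{-1}h_1^{-1}\mathcal O_{\mathbb E}\le0\quad\text{for all such }\beta.\tag{4.2}$$

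*A nonpositive object.* By (3.1), $\tau^nT_{w_0}^{-1}=\det F_n\otimes h_1^{-1}h_2^{-1}$ on $\tilde{\mathfrak g}(V)$. On $\tilde{\mathfrak g}(V')$, (3.1) gives
$$\sigma_1^{-1}\sigma_3^{-1}\sigma_2^{-1}=\sigma_2\,\tau'^{-N}\det F_N ,$$
and $\det F_N$ is trivial on $\{F_N=W'\}$. Proposition 1 therefore yields
$$\mathcal G=\sigma_1^{-1}\sigma_3^{-1}\sigma_2^{-1}\,\iota\big(\det F_n\otimes h_1^{-1}h_2^{-1}\mathcal O_{\Gamma_q}\big)\in\mathcal P_{2N}.$$
Let $\Phi$ fuse the last $N$ strands. By Lemma 3(1),
$$p_{P*}\beta\,\Phi\mathcal G\le\tbinom N2 .\tag{4.3}$$
We have $\sigma_2^{-1}h_2^{-1}=h_3^{-1}\sigma_2^{-1}$. So (4.1) gives
$$\Phi\mathcal G=\sigma_1^{-1}h_1^{-1}\big(\det F_n\otimes\Phi\sigma_2^{-1}\iota\mathcal O_{\Gamma_q}\big)\big[-n^2-\tbinom n2\big].\tag{4.4}$$
By Lemma 4, $\Phi\sigma_2^{-1}$ can be computed in three stages. We fuse bunches 2 and 4 separately, then perform $n$ flops, and finally merge the two thick strands.

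*Fusing bunches 2 and 4.* Put $U'(v,v')=(v',0)$. The support of $\iota\mathcal O_{\Gamma_q}$ consists of a flag in $W'$, extended by $F_{N+j}=U'^{-1}F_j$, together with a matrix of the form
$$A'(v,v')=q^{-1}U'\psi(v)+\psi(v'),\qquad \psi:V\to V'.$$
Here we identify $W'$ with $V$. The vanishing of $A'$ on bunch 2 is a regular sequence on this support, and it implies the vanishing on bunch 4. The derived restriction thus has cohomology sheaves $\bigwedge^k\mathfrak b_n^*$ in degree $-k$, where $\mathfrak b_n$ is the tautological Borel subalgebra. They live on a bundle of flag varieties $Fl_n$ over
$$\mathbb S_0=\{(F_1\subset\dots\subset F_n\subset W',\psi):\ \psi F_j\subseteq U'^{-1}F_j,\ \ \psi V\subseteq U'^{-1}F_n\}.$$
The line bundle defining $\Phi$ restricts to $\bigotimes_j\mathcal L_{n+j}^{\,n+2-2j}=K_{Fl_n}\otimes(\det F_n)^{-1}$.

The bundle $\mathfrak b_n$ is an extension of a trivial bundle by $\Omega^1_{Fl_n}$. So by Serre duality the groups $H^*(Fl_n,K_{Fl_n}\otimes\bigwedge^k\mathfrak b_n^*)$ are trivial representations of $GL_n$. After tensoring with $\det F_n$, the direct image therefore maps to $\mathcal O_{\mathbb S_0}[-\binom n2]$. The fiber of this map is an iterated extension of objects $\mathcal O_{\mathbb S_0}[-j]$ with $j<\binom n2$.

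*Flopping and merging.* The $j$th flop chooses $F_{n+j}\subset U'^{-1}F_j$, imposes $\psi F_j\subseteq F_{n+j}$, and forgets $U'^{-1}F_{j-1}$. It imposes $n$ independent linear conditions on $\psi$. The forgotten subspace is determined by the remaining data. So each flop takes a structure sheaf to a structure sheaf.

The same holds for the final merge. It imposes the $n^2$ independent conditions $\psi V\subseteq F_N$ and forgets $U'^{-1}F_n$. Thus $\mathcal O_{\mathbb S_0}$ becomes the structure sheaf of
$$\mathbb S=\{(F_1\subset\dots\subset F_N,\psi):\ U'F_{n+j}\subseteq F_j,\ \ \psi F_j\subseteq F_{n+j}\ (0\le j\le n),\ \ \psi V\subseteq F_N\}.$$

*Conclusion.* Let $c$ be the top degree of $p_{P*}\beta\sigma_1^{-1}h_1^{-1}\mathcal O_{\mathbb S}$. By (4.4) and the description above, $p_{P*}\beta\Phi\mathcal G$ is nonzero in degree $c+n^2+2\binom n2=c+\binom N2$. So (4.3) gives $c\le0$.

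Restrict to the open set where $F_N=\{(v,Uv)\}$ is a graph, and identify $F_N$ with $V$. Put $L=q^{-1}\psi$. Then $A'$ acts on $F_N$ by $UL+qLU$, and $\mathbb S$ becomes the fiber of $\mathbb E$ at $q$. Both this open set and $\tilde{\mathcal Y}$ are affine over $\tilde{\mathfrak g}$, compatibly with all the functors. This proves (4.2). ∎

## 5. Lower sets are Cohen–Macaulay

### 5.1. Filtering the Steinberg scheme

The next lemma is a coherent form of the Verma flag of the big projective module; compare [Be16].

**Lemma 5.** *The kernel $\mathcal O_Z$ of $\Theta_G$ has a filtration whose subquotients are the kernels of $T_x\Theta_P$. Here $x$ runs over the minimal representatives of $S_N/S_P$, in order of increasing length, starting from the subsheaf. The same holds with $G$ replaced by a parabolic containing $P$.*

*Proof.* The last statement follows by smooth base change from a Levi subgroup.

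The two sets of eigenvalues give a map $H^*_T(G/B)\to\mathcal O_Z$, under which restriction to $Z_u$ is localization at $u$. The class $\xi_w$ of the Schubert variety of $w$ has degree $\ell(w_0)-\ell(w)$. It is nonzero on $Z_w$, and vanishes on $Z_u$ unless $u\le w$.

Adjoin the $\xi_w$ one at a time, in a linear extension of Bruhat order, to get a chain of ideals. The $w$th subquotient surjects onto $\xi_w\mathcal O_{Z_w}$. By comparing Hilbert series, these surjections are isomorphisms provided that
$$[\mathcal O_Z]=\sum_wt^{\ell(w_0)-\ell(w)}[\mathcal O_{Z_w}]$$
in equivariant K-theory, where $t$ is the grading shift.

By localization, each side is determined by its action on $K^{G\times\mathbb C^\times}(\tilde{\mathfrak g})$. This action is an operator $\sum f_ww$ on Laurent polynomials. Both operators take symmetric values: the first factors through $p_G^*$, and the second is left divisible by each $\Theta_i=T_i+t$. So both are determined by $f_{w_0}$. These coefficients agree, since $Z=Z_{w_0}$ over pairs of opposite flags. This proves the case $P=B$.

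In general, order $S_N$ coset by coset. The subquotient for $xS_P$ embeds by restriction into the structure sheaf of $Z'=\bigcup_{v\in S_P}Z_{xv}$. On this coset the classes $\xi_{xv}$ are the Schubert classes of $P/B$, multiplied by one nonzero polynomial. So the subquotient is isomorphic to $\mathcal O_{Z'}$.

By the case $P=B$ and Theorem 3, the kernel of $T_x\Theta_P$ is a sheaf filtered by the same $\mathcal O_{Z_{xv}}$. Its section $1$ generates a copy of $\mathcal O_{Z'}$, and the Hilbert series agree. ∎

### 5.2. Filtering $\hat E$

**Theorem 6.** *Let $\Sigma,\Sigma'$ be lower sets.*

1. *For every $P$, the direct images under $p_P$ of $I_\Sigma$ and $\mathcal O/I_\Sigma$ are maximal Cohen–Macaulay sheaves (or zero). In particular $\hat E_\Sigma$ is Cohen–Macaulay.*
2. *$I_{\Sigma\cap\Sigma'}=I_\Sigma+I_{\Sigma'}$.*
3. *If $\Sigma$ is $S_P$-stable, then $\hat E_\Sigma=(P\cdot\hat E_\Sigma)\cap\{A\in\mathfrak b\}$ as schemes.*

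*Proof.* Let $P_1\subset P_2$ have Weyl groups $S_n$ and $S_n\times S_n$. Let $\mathbb T\subset\tilde{\mathcal Y}_{P_2}$ be the smooth variety where $\operatorname{im}U\subseteq F_n\subseteq\ker U$. Its preimage $\mathbb T'\subset\tilde{\mathcal Y}_{P_1}$ is the locus where $YX$ preserves the flag $F'_\bullet$ of $V/F_n$.

The map $\mathbb E\to\mathbb T'$ is onto, since one can successively choose subspaces $F_j\subseteq F_n$ with $XF'_j\subseteq F_j\subseteq Y^{-1}F_j'$. It is an isomorphism where $X$ or $Y$ is invertible, and the rest of $\mathbb E$ has codimension two. So $\mathbb T'$ is a normal complete intersection in a flag bundle over $\mathbb T$. As $K_{\mathbb E}$ is trivial, Grauert–Riemenschneider vanishing gives $p_{P_1*}\mathcal O_{\mathbb E}=\mathcal O_{\mathbb T'}$. Hence $p_{P_2*}\mathcal O_{\mathbb E}=\mathcal O_{\mathbb T}^{\oplus n!}$. Since $D$ has rational singularities, we obtain
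$$\Theta_{P_2}\mathcal O_{\mathbb E}=(\Theta_{P_1}\mathcal O_{\mathbb E})^{\oplus n!},\qquad\Theta_G\mathcal O_{\mathbb E}=\mathcal O_{\tilde{\mathcal Y}}^{\oplus n!}.$$

Applying Lemma 5 twice, we find that $\mathcal O_{\tilde{\mathcal Y}}^{\oplus n!}$ is filtered by the sheaves $\nabla_{xv\alpha_0}^{\oplus n!}$. They are ordered first by $x$ and then by $v$, which is a linear extension of our partial order. Now dualize. By Theorem 5 each piece is torsion-free on its own component, so the filtration is determined by supports. For consecutive initial segments of this linear order we get
$$(I_\Sigma/I_{\Sigma\cup\alpha})^{\oplus n!}\cong\Delta_\alpha^{\oplus n!}.\tag{5.1}$$

We claim that (5.1) holds for every linear extension. It suffices to exchange two adjacent incomparable patterns $\alpha,\beta$ that follow an initial segment $\Sigma$. The module $I_\Sigma/I_{\Sigma\cup\alpha\cup\beta}$ is maximal Cohen–Macaulay. It contains the direct sum of its submodules supported on $\hat E_\alpha$ and on $\hat E_\beta$. Each of these satisfies Serre's condition $S_2$, because its quotient is torsion-free. By Lemma 2 their sum is everything in codimension one, and so it is everything. This proves the claim. Every lower set is an initial segment of some linear extension, so Theorem 5 gives (1).

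For (2), use the exact sequence
$$0\to\mathcal O/I_{\Sigma\cup\Sigma'}\to\mathcal O/I_\Sigma\oplus\mathcal O/I_{\Sigma'}\to\mathcal O/(I_\Sigma+I_{\Sigma'})\to0 .$$
By (1), the last term has no associated point of codimension greater than one. Now apply Lemma 2.

For (3), the sheaf $p_{P*}I_\Sigma$ consists of the sections of the free module $p_{P*}\mathcal O$ that vanish on the image of $\hat E_\Sigma$. So $p_{P*}(\mathcal O/I_\Sigma)$ is a sum of copies of the structure sheaf of that image, and the image is Cohen–Macaulay by (1). Its preimage is cut out of a $P/B$-bundle by $\dim P/B$ equations, and has the expected dimension. It is therefore Cohen–Macaulay, and generically it coincides with $\hat E_\Sigma$. Hence the two are equal. ∎

### 5.3. Back to $q=1$

For a lower set $\Sigma$ of ordinary link patterns, let $E_\Sigma$ be the reduced union of the $E_\rho$ with $\rho\in\Sigma$.

**Proposition 2.** *We have $\hat E_\Sigma\cap\{q=1\}=E_\Sigma\times\mathfrak b$ as schemes. So $E_\Sigma$ is Cohen–Macaulay, and $E_\Sigma\cap E_{\Sigma'}=E_{\Sigma\cap\Sigma'}$ as schemes.*

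*Proof.* The left side is a Cartier divisor in $\hat E_\Sigma$. So it is Cohen–Macaulay, of dimension $N^2+n=\dim(E\times\mathfrak b)$. It is a closed subscheme of $E\times\mathfrak b$, so by Theorem 1 it is a reduced union of components $E_\rho\times\mathfrak b$. The equalities among the $\lambda_i$ force $\rho\in\Sigma$.

Conversely, let $\rho\in\Sigma$. Take $U$ to be the upper triangle of the permutation matrix of $\rho$, and $L$ generic with support on its lower triangle. Then $(U,L,q)\in\hat E_\rho$ for all $q$, so $\rho$ occurs. The statement about intersections follows from Theorem 6(2). ∎

## 6. The equations

Let $I$ be the ideal of the reduced union of all the $E_\rho$. We regard ideals of $\mathcal R$ also as ideals of $\mathbb C[U,L]$, through $E\times\mathfrak b\subseteq\mathfrak g\times\mathfrak g$. Let $\mathfrak m$ be the ideal of the origin.

### 6.1. Two blocks

Let $P$ be the stabilizer of $\mathbb C^k$, with Lie algebra $\mathfrak p$. Let $U_1,U_2$ be the diagonal blocks of $U$. From now on $X$ is the upper right block of $U$, and $Y$ is the lower left block of $L$.

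Let $\Sigma$ be $\Sigma_k$ or $\Sigma_{k,r}$. Then $P\cdot\hat E_\Sigma$ is a union of components of $\{A\in\mathfrak p\}\subseteq\mathcal Y$, and $U\in\mathfrak p$ on it. So it is a union of components of the set
$$U\in\mathfrak p,\qquad U_1^2=U_2^2=0,\qquad U_1X+XU_2=0,\qquad U_2Y+qYU_1=0.\tag{6.1}$$
Its ideal is therefore generated by the equations $U\in\mathfrak p$ and by polynomials in $U_1,U_2,X,Y,q$. Setting $q=1$ in these polynomials gives an ideal $K_\Sigma\subseteq\mathbb C[U_1,U_2,X,Y]$. It is stable under $GL_k\times GL_{N-k}$ and under scaling $U$ and $L$. Theorem 6 and Proposition 2 give
$$I=J+\sum_{k=1}^{N-1}(K_{\Sigma_k}),\qquad I\big(E_{\{\rho\,:\,r_{1k}(\rho)\le r\}}\big)=I+(K_{\Sigma_{k,r}}).\tag{6.2}$$

**Lemma 6.** *$K_{\Sigma_1}\subseteq J$.*

*Proof.* For $k=1$ we have $U_1=0$, and (6.1) says that $U_2^2$, $XU_2$ and $U_2Y$ vanish. For any solution there are subspaces $W_-\subset W_+$ of $\mathbb C^{2n-1}$, of dimensions $n-1$ and $n$, such that
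$$\operatorname{im}U_2\subseteq W_-,\qquad W_+\subseteq\ker U_2,\qquad Y\in W_+,\qquad XW_-=0 .$$
So the solution set is irreducible. Let $K$ be its prime ideal, and note that $XY\notin K$. It suffices to show that $K$ equals
$$K'=(\operatorname{tr}U_2,\ U_2^2,\ XU_2,\ U_2Y).$$

Let $f\in K$ be multihomogeneous. Polarize it fully, and substitute a rank-one matrix for each copy of $U_2$. We obtain a multilinear function of vectors and covectors. It vanishes when all their pairings vanish, because the vectors then lie in a subspace $W$, the covectors lie in $W^\perp$, and $f$ vanishes on $(W\otimes W^\perp)\times W^\perp\times W$.

The pairings generate a radical ideal [DS81]. So the polarization is a combination of pairings, and undoing the polarization gives $f\in K'+(XY)$. As $K$ is prime, $K=K'+XY\cdot K$. Nakayama's lemma finishes the proof. ∎

For any $k$, put $C=XY$. Modulo $J$, the matrix $C$ commutes with $U_1$. Every word in $U_1,U_2,X,Y$ that is an endomorphism of $\mathbb C^k$ reduces to $0$, $\pm C^p$ or $\pm U_1C^p$. Moreover
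$$\operatorname{tr}U_1C^p\equiv\operatorname{tr}U_1(U_1L_1+L_1U_1+C)^p\equiv0\pmod J,\tag{6.3}$$
where $L_1$ is the upper left block of $L$. For the first congruence, a term with $j\ge1$ letters $L_1$ has $j+1$ letters $U_1$. Two of these are cyclically separated only by a power of $C$, so the term vanishes. For the second, $U_1$ is strictly upper triangular and the matrix in parentheses is upper triangular.

**Lemma 7.** *Every $GL_k\times GL_{N-k}$-invariant element of $K_{\Sigma_k}$ lies in $J$.*

*Proof.* Invariants are polynomials in the traces of closed words [LP90]. By (6.3), modulo $J$ our element is a polynomial in $\operatorname{tr}C,\dots,\operatorname{tr}C^h$, where $h=\min(k,N-k)$.

It vanishes on $E_{\pi_0}$, where $\pi_0(i)=i+n$. This pattern has $h$ chords leaving $[1,k]$. Evaluating on matrices supported on its chords shows that these $h$ traces are algebraically independent there. So the polynomial is zero. ∎

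### 6.2. Rotating: proof of Theorem 2(1)

Grade $\mathcal R$ by $d=(d_k)_{k\in\mathbb Z/N}$, where $M_{ij}$ contributes $1$ to each of $d_i,\dots,d_{j-1}$. Then $d_0$ is the degree in $L$, and the numbers $\mu_k=d_k-d_{k-1}$ record the torus weight. The root operators of $B$ lower $\sum d_k$. A $B$-character of degree $d$ defines a line bundle of degree
$$\mu_k-\mu_{k+1}=2d_k-d_{k-1}-d_{k+1}$$
on the $k$th simple $\mathbb P^1\subset G/B$.

Let $Q=I/(J+\mathfrak mI)$. This is a finite-dimensional graded $B$-module, and it is preserved by rotation. By (6.2) and Lemma 6, it is spanned by the images of the $K_{\Sigma_k}$ with $k\ge2$. Each of these is stable under the $GL_2$ acting on the first two coordinates. So $Q$ defines a globally generated vector bundle on the first $\mathbb P^1$.

The degree of this bundle is $\sum_d(\mu_1-\mu_2)\dim Q_d$. By rotation, this number is unchanged when $(1,2)$ is replaced by $(k,k+1)$. The sum over all $k\in\mathbb Z/N$ is zero, so the degree is zero. A globally generated bundle of degree zero on $\mathbb P^1$ is trivial. Thus $Q$ is a $GL_2$-module, compatibly with the torus action and with $d_0$.

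The set of degrees occurring in $Q$ is therefore invariant under $d_1\mapsto d_0+d_2-d_1$. By rotation it is invariant under all the reflections $d_k\mapsto d_{k-1}+d_{k+1}-d_k$. Suppose that a nonconstant $d$ occurs, and choose one with $\sum d_k$ maximal. Then $2d_k\ge d_{k-1}+d_{k+1}$ for all $k$. A periodic concave sequence is constant, so this is a contradiction.

Hence $B$ acts trivially on $Q$. A Borel-invariant functional on a representation of a connected reductive group kills every nontrivial irreducible summand. So $Q$ is spanned by the images of the $GL_k\times GL_{N-k}$-invariants of the $K_{\Sigma_k}$. These images are zero by Lemma 7.

Thus $Q=0$ and $I=J$. By Proposition 2, $E$ is reduced and Cohen–Macaulay. ∎

### 6.3. Rank conditions: proof of Theorem 2(2)

The set $\{\rho\le\pi\}$ is an intersection of lower sets, one for each complementary pair of intervals. The conditions for intervals of length $N$ hold on all of $E$, so their minors lie in $J$. By Proposition 2 and rotation, it remains to prove the following.

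**Proposition 3.** *Let $1\le k\le n$ and $\Sigma=\{\rho:r_{1k}(\rho)\le r\}$. The ideal of $E_\Sigma$ is generated by $J$, the $(r+1)$-minors of $U_1$, and the $(r+n-k+1)$-minors of $U_2$.*

*Proof.* Call the proposed ideal $J'$. It is contained in $I(E_\Sigma)$ by (1.1).

*Reduction to $k=n$.* We induct on $n-k$, by passing from $(N,k,r)$ to $(N+2,k+2,r+1)$. In the larger scheme, consider the open set $U_{12}\ne0$. It meets only the components containing the chord $(1,2)$.

On this open set $F_2$ has the $U$-stable complement $\ker e_1^*\cap\ker e_1^*U$. Compressing $U$ and $L$ to this complement defines a morphism $\phi$ to $E\times\mathfrak b$ in size $N$. It preserves the remaining $\lambda_i$, so it deletes the chord $(1,2)$ from each component.

If $f\in I(E_\Sigma)$, then by induction $U_{12}^p\,(f\circ\phi)$ lies in the larger $J'$ for $p\gg0$. Now specialize along the section
$$(U,L)\longmapsto\left(\begin{pmatrix}0&1\\0&0\end{pmatrix}\oplus U,\ 0\oplus L\right).$$
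This gives $f\in J'$.

*The weight of a missing equation.* Let $k=n$, and suppose that $Q=I(E_\Sigma)/(J'+\mathfrak mI(E_\Sigma))$ is nonzero. Choose a degree $d$ occurring in $Q$ with $\sum d_i$ maximal, and a nonzero functional $\chi$ on $Q_d$. Then $\chi$ is $B$-semi-invariant, and it remains so after rotating by $n$. That rotation preserves both $\Sigma$ and $J'$.

By (6.2), $Q$ is a quotient of the $GL_n\times GL_n$-module $K_{\Sigma_{n,r}}$. So $\mu_i\ge\mu_{i+1}$ for $i\ne0,n$. It is also a quotient of the ideal $I_\Sigma$ on $\hat E$, which has no $H^1$ on the $n$th $\mathbb P^1$ by Theorem 6(1). So $\mu_n-\mu_{n+1}\ge-1$. By rotation, also $\mu_0-\mu_1\ge-1$.

Going around the circle, $\mu$ can therefore increase only at the two junctions, and by at most one at each. Its entries sum to zero. Consequently, after possibly rotating by $n$,
$$\mu=(1^a,0^{\,n-2a},(-1)^a\mid0^n)\quad\text{for some }a\ge0 .$$
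So $\chi$ is nonzero on some entry of a $GL_n\times GL_n$-equivariant polynomial map
$$f:(U_1,U_2,X,Y)\longmapsto\operatorname{End}\big(\textstyle\bigwedge^a\mathbb C^n\big)$$
whose entries lie in $K_{\Sigma_{n,r}}$. Here $\mathbb C^n$ is the first block. We may assume that $f$ is homogeneous of some degree $e$ in $(U_1,U_2)$. We will show that its entries lie in $J'$, which is a contradiction.

*The case $e>r$.* By the first fundamental theorem of invariant theory, $f$ is a sum of products of traces with operators $m_1\wedge\dots\wedge m_a$, where the $m_i$ are words. By (6.3), modulo $J$ we may take each $m_i$ to be $C^p$ or $U_1C^p$, with exactly $e$ of the second kind. The entries then lie in the ideal of $e$-minors of $U_1$.

*The case $e\le r$.* Consider the part of (6.1) where $X$ is invertible and $U_1$ has rank $s$. It is a vector bundle over a $P$-orbit times the $q$-line. Its dimension is $5n^2+1$, which is that of $\{A\in\mathfrak p\}$. So it is dense in the component $P\cdot\hat E_\alpha$ with $\alpha\in\Sigma_n$ having $s$ tails in $[1,n]$.

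At $q=1$, normalize $X=1$. Then $f$ is a function of the commuting pair $(U_1,C)$, and it vanishes whenever $\operatorname{rank}U_1\le r$.

Now let $U_1$ have any rank $s$, and let $C$ be generic in its centralizer. The generalized eigenspaces of $C$ are Jordan blocks of $U_1$. So $U_1=N_1+\dots+N_s$, where the $N_j$ have rank one, commute with $C$, and have all products zero. The polynomial $f(\sum t_jN_j,C)$ is homogeneous of degree $e\le r$ in the $t_j$. It vanishes whenever at most $r$ of them are nonzero, so it is zero.

Thus $f$ vanishes on the part of $E$ where $X$ is invertible. This part is dense in each $E_\rho$, as one sees by conjugating a matrix supported on the chords of $\rho$ by a generic element of the unipotent radical of $P$. By Theorem 2(1), the entries of $f$ lie in $J$. ∎

### 6.4. Example: the diagonal equalities do not suffice

Let $N=8$, $k=4$ and $\pi=(18)(26)(37)(45)$. On $E_\pi$ we have $U_1=U_2=0$. The matrices $XY$ and $YX$ are upper triangular, with diagonals $\lambda_1,\dots,\lambda_4$ and $\lambda_5,\dots,\lambda_8$.

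The vector $(YX-\lambda_5)e_2$ is killed by $YX-\lambda_6$. Since $\lambda_6=\lambda_2$, its image under $X$ is killed by $XY-\lambda_2$. Generically, that image must then lie in $\langle e_1,e_2\rangle$. Hence
$$\big(X(YX-\lambda_5)\big)_{32}=0\quad\text{on }E_\pi .$$

Now let $X$ be the permutation matrix of $(23)$, and let $Y=X\operatorname{diag}(0,1,1,0)$. This point lies on $E_\rho$ for $\rho=(15)(27)(36)(48)\le\pi$, so it satisfies $J_\pi$. It has $\lambda=(0,1,1,0,0,1,1,0)$, so it satisfies $\lambda_i=\lambda_{\pi(i)}$. But the displayed entry equals $1$.

The equations conjectured in [KZJ07] therefore do not define this $E_\pi$, even as a set. The same phenomenon for the varieties $Z_w$ underlies Mowlavi's "bad pairs" [Mo23].
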